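\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[ruled]{algorithm}
\usepackage{algpseudocode}

\newcommand{\xx}{\mathbf x}
\newcommand{\oR}{\mathbb R}
\newcommand{\oC}{\mathbb C}
\newcommand{\oK}{\mathbb K}
\newcommand{\PR}{\oR[\xx]}
\newcommand{\PC}{\oC[\xx]}
\newcommand{\RI}{\sqrt[\oR]{I}}
\newcommand{\ttt}{{\lfloor t/2\rfloor}}
\newcommand{\GG}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\KK}{\mathcal K}
\newcommand{\MM}{\mathcal M}
\newcommand{\NN}{\mathcal N}
\newcommand{\pp}{\mathfrak p}
\newcommand{\bb}{\mathfrak b}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{\sc Theorem}
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{corollary}[theorem]{\sc Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{\sc Example}

\begin{document}

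\title[Prolongation-projection at linear order]{Computing a finite real variety by prolongation and projection at an order linear in the degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I$ be an ideal generated by real polynomials of degree at most $D$ in $n$ variables, with finite real variety and with complex variety of dimension $\delta$. The prolongation-projection algorithm of Lasserre, Laurent and Rostalski returns, at some unspecified order, an ideal between $I$ and its real radical $\RI$. We add one linear algebra step, based on tangent vector fields, and iterate at fixed order. The resulting algorithm tests a single dimension condition, always returns $\R\I$, and stops by order $4\cdot 9^\delta nD$. For fixed $\delta$, and also for fixed $n$, this is optimal up to a constant factor. When the complex variety is a curve we show that the original algorithm, with no change, returns $\RI$ at order $16(n-1)D$. Nothing is assumed about singularities, multiplicities or zeros at infinity. The degree bounds are obtained by reduction to positive characteristic.
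\end{abstract}

\maketitle

\section{Introduction}
\label{sec::intro}

A system of polynomial equations can have finitely many real solutions and infinitely many complex ones. Methods which first list the complex solutions do not apply to such a system. Lasserre, Laurent and Rostalski proposed two algorithms which do apply: the \emph{moment-matrix algorithm} \cite{LLR07} and the \emph{prolongation-projection algorithm} \cite{LLR}. Both solve a semidefinite program (SDP) over linear functionals on polynomials of degree at most $t$, and raise the \emph{order} $t$ until a stopping criterion is met. The method has since been combined with border bases \cite{LLMRT}, and extended to real varieties of positive dimension \cite{MWZ,BM} and to sparse systems \cite{BB}.

The main theorem of \cite{LLR}, recalled below as Theorem \ref{theoLLR}, leaves two questions open. First, it identifies the output with the real radical $\RI$ only if a certain dimension equals the number of real roots, which is not known in advance. Second, it does not say at which order its hypotheses hold, although the order governs the cost.

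The usual way to bound the order is to bound the degree of a Positivstellensatz identity, for instance by the tower of five exponentials of Lombardi, Perrucci and Roy \cite{LPR}. This approach cannot give less than an exponential in the number $n$ of variables, since such identities may need exponential degree even when the complex variety is empty \cite{GV}. Hua and Qu \cite{HQ} obtained bounds of Macaulay type when $n$ of the generators have no common zero at infinity. For the linear algebra part alone, see Salizzoni \cite{Sa}, who also excludes zeros at infinity. These hypotheses force the complex variety to be finite.

We treat every ideal with a finite real variety. Let $D$ be the largest degree of a generator and $\delta$ the dimension of the complex variety. We construct a polynomial system to which the theorem of \cite{LLR} applies by order
$$t=4\cdot 9^\delta nD,$$
and for which its output is always $\RI$ (Theorem \ref{theomain}). Thus the order is linear in $D$ for every $n$, and linear in $nD$ for every $\delta$. For $\delta\le1$ the algorithms of \cite{LLR07,LLR} need no modification (Theorem \ref{theomom}). We do not know whether the exponential dependence on $\delta$ is necessary, nor whether the modification is needed for $\delta\ge 2$.

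\subsection*{Sketch of the method}
At a fixed order $t$ we enlarge a space $U$ of polynomials vanishing on the real roots, until it is closed under three rules. The first multiplies by a variable, as in polynomial calculus \cite{CEI}. The second extracts the summands of a sum of squares, and is carried out by an SDP. The third uses the finiteness of the real variety: a vector field which preserves the equations cannot move a real root, so its coefficients vanish there. This is a linear form of the descent to the singular locus used in \cite{BN,ARS}.

To analyse a closed space $U$, we cut projective space by one hypersurface at a time. We reach an irreducible variety $Z$ and a polynomial $w\notin U$ of low degree which multiplies the ideal of $Z$ into $U$. If $Z$ has positive dimension, then it carries a tangent field of low degree, and we can cut again. So $Z$ is a point, and $w$ isolates a real root. The degree estimates use Frobenius roots of ideals \cite{BMS}, Fedder's description of Frobenius-linear maps on a quotient ring \cite{Fe}, and the known principle that images of such maps are generated in low degree (see e.g.\ \cite{Sch}). We prove the forms of these facts that we need.

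\subsection*{Contents of the paper}
Section \ref{sec::prelim} fixes the notation and recalls the two stopping criteria. Section \ref{sec::principles} states the main result and derives it from Proposition \ref{propkey}, whose proof occupies Section \ref{sec::proof}. Section \ref{sec::links} treats the unmodified algorithms. The new algorithm is described in Section \ref{sec::algorithm}, and Section \ref{sec::examples} gives examples, including lower bounds.

\section{Preliminaries}
\label{sec::prelim}

\subsection{Polynomial ideals and varieties}
We write $\PR=\oR[x_1,\ldots,x_n]$, and $\PR_t$ for the polynomials of degree at most $t$. Throughout, $I=(h_1,\ldots,h_m)$ with nonconstant $h_j\in\PR$, and the real variety $V_\oR(I)$ is \emph{finite}. We set $D:=\max_j\deg h_j$ and $\delta:=\dim V_\oC(I)$, with $\delta:=0$ if $V_\oC(I)=\emptyset$. Thus $\delta\le n-1$. We also set
\begin{equation}\label{s0}
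s_0:=3^\delta(n-\delta)D-n+1.
\end{equation}
As $3^\delta(n-\delta)\ge n$, we have $D\le s_0\le 3^\delta nD$.

The vanishing ideal of $V\subseteq\oR^n$ is $I(V)$. An ideal is \emph{real} if it contains $f_1,\ldots,f_l$ whenever it contains $\sum_jf_j^2$. By the Real Nullstellensatz, $\RI=I(V_\oR(I))$ is the smallest real ideal containing $I$.

For a subspace $U\subseteq\PR_t$ we write $U_k:=U\cap\PR_k$ and $U_\oC:=U\otimes\oC\subseteq\PC_t$. The product of two subspaces is the span of the products of their elements. A bar denotes complex conjugation of coefficients. For $\GG\subseteq\PR_t$, we set $\GG^+:=\GG\cup x_1\GG\cup\ldots\cup x_n\GG$. The space $\GG^\perp$ consists of the functionals on $\PR_t$ which vanish on $\GG$, and $\pi_s$ denotes restriction of functionals to $\PR_s$.

\subsection{Moment matrices and stopping criteria}
For $L\in(\PR_t)^*$ and $2s\le t$, the moment matrix $M_s(L)$ is the matrix of the form $(f,g)\mapsto L(fg)$ on $\PR_s$. Set
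$$\HH_t:=\{\xx^\alpha h_j\mid |\alpha|+\deg h_j\le t\},\qquad
\KK_{t,\succeq}:=\{L\in\HH_t^\perp\mid M_\ttt(L)\succeq0\}.$$
An element of such a cone is \emph{generic} if its moment matrix has maximum rank. Its kernel is then contained in the kernel of every other element. Let $\NN_t$ be the kernel of $M_\ttt(L^*)$ for generic $L^*\in\KK_{t,\succeq}$. The algorithm of \cite{LLR} uses the system
$$\GG_t:=\HH_t\cup\{\xx^\alpha f\mid f\in\NN_t,\ |\alpha|\le\ttt\}$$
and the following criterion.

\begin{theorem}[{\cite[Theorem 4]{LLR}}]\label{theoLLR}
Let $h_1,\ldots,h_m\in\GG\subseteq\RI\cap\PR_t$ and $D\le s\le t$. Assume that
\begin{align}
\dim\pi_s(\GG^\perp)&=\dim\pi_{s-1}(\GG^\perp),\label{ZRa}\\
\dim\pi_s(\GG^\perp)&=\dim\pi_s((\GG^+)^\perp).\label{ZRb}
\end{align}
Then the ideal $J$ generated by $\Span(\GG)\cap\PR_s$ satisfies $I\subseteq J\subseteq\RI$ and $\dim\PR/J=\dim\pi_s(\GG^\perp)$. If this dimension equals $|V_\oR(I)|$, then $J=\RI$.
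\end{theorem}

Note that \eqref{ZRa} is equivalent to
\begin{equation}\label{flat}
\PR_s=\PR_{s-1}+(\Span(\GG)\cap\PR_s).
\end{equation}
The moment-matrix algorithm stops when, for generic $L^*\in\KK_{t,\succeq}$ and some $D\le s\le\ttt$,
\begin{equation}\label{rank}
\rank M_s(L^*)=\rank M_{s-1}(L^*).
\end{equation}
In that case $\Ker M_s(L^*)$ generates $\RI$, and \eqref{ZRa}--\eqref{ZRb} hold for $\GG_t$ with $J=\RI$ \cite[Theorem 10, Proposition 12, Corollary 13]{LLR}.

\section{Basic principles for the new algorithm}
\label{sec::principles}

\subsection{A stopping criterion which holds at linear order}
Let $U\subseteq\PR_t$ be a subspace containing $h_1,\ldots,h_m$. We consider three closure rules.
\begin{itemize}
\item[(P)] \emph{Prolongation.} If $u\in U_{t-1}$, then $x_1u,\ldots,x_nu\in U$.
\item[(S)] \emph{Squares.} If $f_j\in\PR$ and $\sum_jf_j^2\in U$, then all $f_j$ lie in $U$.
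\item[(T)] \emph{Tangent fields.} If $D\le k\le t$, and if $\theta=\sum_{i=1}^n\theta_i\partial_i$ has coefficients $\theta_i\in\PR_{t-k+1}$ and satisfies $\theta(U_k)\subseteq\PR_{t-k}\cdot U_k$, then $\theta_1,\ldots,\theta_n\in U$.
\end{itemize}
Rule (P) implies that $fu\in U$ whenever $u\in U$ and $\deg(fu)\le t$. In (T), the condition on $\theta$ is a system of linear equations.

\begin{lemma}\label{lemsound}
Let $V\subseteq V_\oR(I)$ and $h_1,\ldots,h_m\in U\subseteq I(V)\cap\PR_t$. Every polynomial which one of the rules requires to be in $U$ vanishes on $V$. In particular, $I(V)\cap\PR_t$ satisfies {\rm(P)}, {\rm(S)} and {\rm(T)}.
\end{lemma}

\begin{proof}
Only (T) needs a proof. The field $\theta$ maps the ideal $I'=(U_k)$ into itself, and $I\subseteq I'\subseteq I(V)$. Let $x(\cdot)$ be the integral curve of $\theta$ with $x(0)=v\in V$. The $l$-th derivative of $h_j(x(\cdot))$ at $0$ is $(\theta^lh_j)(v)$, which vanishes because $\theta^lh_j\in I'$. The curve is analytic, so it lies in the finite set $V_\oR(I)$. Hence it is constant, and $\theta_i(v)=0$ for all $i$.
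\end{proof}

Our main result is the following.

\begin{theorem}\label{theomain}
Let $U$ be a subspace which satisfies {\rm(P)} and {\rm(S)}, with $h_1,\ldots,h_m\in U\subseteq\RI\cap\PR_t$.
\begin{itemize}
\item[(i)] If \eqref{ZRa} holds for $\GG=U$ and some $1\le s\le t/2$, then \eqref{ZRb} holds as well, $U=\RI\cap\PR_t$, and $U_s$ generates $\RI$.
\item[(ii)] If $U$ satisfies {\rm(T)} and $t\ge2\cdot3^\delta(s+nD)$, then $U_s=\RI\cap\PR_s$.
\item[(iii)] If $U$ satisfies {\rm(T)} and $t\ge4\cdot9^\delta nD$, then \eqref{ZRa} holds for $\GG=U$ and $s=s_0\le t/2$. Thus the hypotheses of Theorem \ref{theoLLR} hold, and $J=\RI$.
\end{itemize}
\end{theorem}

Part (i) is elementary. It shows that, for closed spaces, one can drop from Theorem \ref{theoLLR} the condition \eqref{ZRb}, the condition $s\ge D$ and the count of the real roots. Parts (ii) and (iii) rest on the next proposition, proved in Section \ref{sec::proof}. Its cases (A) and (B) are used in Section \ref{sec::links}.

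\begin{proposition}\label{propkey}
Let $U\subseteq\PR_t$ contain $h_1,\ldots,h_m$ and satisfy {\rm(P)}, and let $p\in\PR_d\setminus U$. Assume one of the following:
\begin{itemize}
\item[(A)] $\delta=0$ and $t\ge\kappa-n+1$, where $\kappa:=d+nD$;
\item[(B)] $\delta=1$, $U$ satisfies {\rm(S)}, and $t\ge2\kappa$, where $\kappa:=4(d+(n-1)D)$;
\item[(C)] $U$ satisfies {\rm(S)} and {\rm(T)}, and $t\ge2\kappa$, where $\kappa:=3^\delta(d+(n-\delta)D)$.
\end{itemize}
Then there exist $v\in\oC^n$ and a multiple $w\in\PC_{\kappa-n}$ of $p$ such that
$$w\notin U_\oC,\qquad (x_i-v_i)w\in U_\oC\quad(i=1,\ldots,n).$$
\end{proposition}

\subsection{Proof of Theorem \ref{theomain}}
We begin with the degree needed to interpolate on the real roots.

\begin{lemma}\label{leminterp}
Every real function on $V_\oR(I)$ is the restriction of an element of $\PR_{s_0-1}$.
\end{lemma}

\begin{proof}
Let $\emptyset\ne V\subseteq V_\oR(I)$. By Lemma \ref{lemsound}, case (C) of Proposition \ref{propkey} applies to $U=I(V)\cap\PR_t$, $p=1$ and $d=0$, for $t$ large. It gives $w\in\PC_{s_0-1}$ which is nonzero at exactly one point of $V$. Starting from $V=V_\oR(I)$, remove that point and repeat. The evaluation matrix of the polynomials so obtained is triangular and invertible. It remains to take real parts.
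\end{proof}

We now prove the three parts of the theorem.

(i) By \eqref{flat}, (P) and induction on the degree, $\PR_t=\PR_{s-1}+U$. Let $[f]$ denote the class of $f$ in $\PR_t/U$. By (P), the formula $X_i[f]:=[x_if]$, for $f\in\PR_{t-1}$, defines an operator on $\PR_t/U$. These operators commute, since the space is spanned by classes of degree at most $s-1\le t-2$. Hence $J:=\{f\in\PR\mid f(X_1,\ldots,X_n)[1]=0\}$ is an ideal, and $J\cap\PR_t=U$. By \eqref{flat} we have $\PR=\PR_{s-1}+(U_s)$, and so $J=(U_s)$. In particular $I\subseteq J\subseteq\RI$.

Suppose that $\sum_jf_j^2\in J$. Modulo $J$ we may assume that $f_j\in\PR_{s-1}$. Then $\sum_jf_j^2\in U$, so that $f_j\in U$ by (S). Thus $J$ is real, and $J=\RI$. Finally $\Span(U^+)\cap\PR_s\subseteq J\cap\PR_s=U_s$, which gives \eqref{ZRb}.

(ii) Suppose that some $p\in\RI\cap\PR_s$ is not in $U$. Take $v$ and $w$ from case (C) of Proposition \ref{propkey}, with $d=s$. By (P),
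\begin{equation}\label{eigen}
fw\equiv f(v)w\pmod{U_\oC}\qquad\text{for all }f\in\PC_\kappa.
\end{equation}
Taking $f=h_j$ shows that $v\in V_\oC(I)$. The polynomial $w\bar w$ is the sum of the squares of the real and imaginary parts of $w$, so it is not in $U$ by (S). Taking $f=\bar w$ therefore gives $\bar w(v)\ne0$. Taking $f=(x_i-v_i)\bar w$ and then imaginary parts gives $\operatorname{Im}(v_i)\,w\bar w\in U$. Hence $v\in V_\oR(I)$ and $w(v)\ne0$. This is impossible, as $w$ is a multiple of $p\in\RI$.

(iii) As $s_0\le3^\delta nD$, part (ii) applies with $s=s_0$. Then \eqref{flat} follows from Lemma \ref{leminterp}, and part (i) gives the rest. \qed

\section{Proof of Proposition \ref{propkey}}
\label{sec::proof}

\subsection{Multipliers of low degree}
Let $\oK$ be an algebraically closed field and $S:=\oK[x_0,\ldots,x_n]$. For a homogeneous ideal $\bb$, let $\bb_{\le e}$ be the ideal generated by its forms of degree at most $e$. A \emph{tangent field of degree $k$} of a homogeneous prime $\pp$ is a derivation $\theta=\sum_{i=1}^n\theta_i\partial_i$ with $\theta(\pp)\subseteq\pp$, whose coefficients are forms of degree $k$, not all in $\pp$.

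A \emph{cutting tree} is a finite rooted tree whose nodes are labelled by homogeneous primes of $S$, as follows. The root is $(0)$. Each inner node $\pp$ has height less than $n$ and carries a form $g_\pp\notin\pp$ of positive degree. Its children are the minimal primes of $\pp+(g_\pp)$. For a leaf we put $g_\pp:=1$. By the principal ideal theorem, the depth of a node is the height of its prime. Given a form $F$, the \emph{weight} of a node is $\deg F$ plus the sum of the degrees of the forms carried by its proper ancestors.

\begin{lemma}\label{lemtree}
Consider a cutting tree, a homogeneous ideal $\bb$ and a form $F\notin\bb$. There exist a node $\pp$, of height $c$ and weight $e$, and a form $w\in(F)$ with
\begin{equation}\label{mult}
\deg w\le e-c,\qquad w\pp\subseteq\bb_{\le e},\qquad wg_\pp\notin\bb.
\end{equation}
They can be chosen so that, if $c<n$, $\bb_{\le e}\subseteq\pp$ and $x_0w\notin\pp$, then also:
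\begin{itemize}
\item[(i)] $\pp$ has a tangent field of degree $2e$;
\item[(ii)] some form $w'\notin\pp$ of degree at most $e-c$ multiplies the normalization of $S/\pp$ into $S/\pp$.
\end{itemize}
\end{lemma}

\begin{proof}
In Steps 1 to 4, $\oK$ has positive characteristic and $q$ is a large power of it. The terms $O(1)$ depend on the data but not on $q$. For an ideal $\mathfrak a$, let $\mathfrak a^{[q]}$ be generated by the $q$-th powers of its elements. Every $G\in S$ is uniquely $\sum_\beta G_\beta^qx^\beta$ with $0\le\beta_i<q$. Set $\Phi(G):=G_{(q-1,\ldots,q-1)}$. The map $\Phi$ is additive and satisfies $\Phi(a^qG)=a\Phi(G)$. Since $G_\beta=\Phi(G\prod_ix_i^{q-1-\beta_i})$, we have
\begin{equation}\label{root}
G\in\mathfrak a^{[q]}\iff\Phi(SG)\subseteq\mathfrak a.
\end{equation}
If $G$ is a form, then $\Phi(G)$ is zero or a form of degree $(\deg G+n+1)/q-n-1$.

\smallskip\noindent
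\emph{Step 1: descending the tree.} We claim that there are a node $\pp$, of weight $e$, and a form $W\in(F^q)$ such that
\begin{equation}\label{inv}
\deg W\le qe+O(1),\qquad W\pp\subseteq\bb^{[q]},\qquad W\notin\bb^{[q]},
\end{equation}
and moreover $Wg_\pp^q\notin\bb^{[q]}$. By \eqref{root}, the conditions \eqref{inv} hold at the root with $W=F^q$. Suppose that they hold at $\pp$, and that $Wg_\pp^q\in\bb^{[q]}$. Then $\pp$ is an inner node. Choose $0\le j<q$ maximal with $Wg_\pp^j\notin\bb^{[q]}$. This form multiplies $\pp+(g_\pp)$ into $\bb^{[q]}$.

The ideal $\pp+(g_\pp)$ contains a product $\pp_1\cdots\pp_N$ of children of $\pp$, with repetitions allowed, chosen independently of $q$. Let $i\ge1$ be minimal with $Wg_\pp^j\pp_1\cdots\pp_i\subseteq\bb^{[q]}$. There is a product $y$ of homogeneous generators of $\pp_1,\ldots,\pp_{i-1}$, of degree $O(1)$, with $Wg_\pp^jy\notin\bb^{[q]}$. Then $Wg_\pp^jy$ satisfies \eqref{inv} at the child $\pp_i$. The tree is finite, so the claim follows.

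\smallskip\noindent
\emph{Step 2: proof of \eqref{mult}.} Let $c$ be the height of $\pp$ and $B:=S/\pp$. By Noether normalization, $B$ is a finite module over a polynomial ring in $n+1-c$ linear forms. Multiply a fixed set of homogeneous module generators by all monomials in these forms with exponents less than $q$. This gives a set $\MM$ of forms with
\begin{equation}\label{gens}
S=\pp+\sum_{\mu\in\MM}S^q\mu,\qquad\deg\mu\le(n+1-c)q+O(1),
\end{equation}
where $S^q$ is the subring of $q$-th powers. By \eqref{root}, $\Phi(\pp W)\subseteq\bb$ and $g_\pp\Phi(SW)\not\subseteq\bb$. So there is $\mu_0\in\MM$ such that $w:=\Phi(\mu_0W)$ satisfies $wg_\pp\notin\bb$. Clearly $w\in(F)$. Its degree is an integer not exceeding $e-c+O(1)/q$, hence at most $e-c$.

If $y$ is one of a fixed set of homogeneous generators of $\pp$, then $Wy\in\bb^{[q]}$ has degree less than $q(e+1)$. Therefore $W\pp\subseteq(\bb_{\le e})^{[q]}$, and $wy=\Phi(\mu_0Wy^q)\in\bb_{\le e}$. This proves \eqref{mult}.

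\smallskip\noindent
\emph{Step 3: proof of (ii).} Assume now that $c<n$, $\bb_{\le e}\subseteq\pp$ and $x_0w\notin\pp$. Then $W\pp\subseteq\pp^{[q]}$, so $a\mapsto\Phi(aW)$ induces a map $\psi:B\to B$, and $\psi(\mu_0)=w\ne0$. Let $K$ be the fraction field of $B$. We show:
\begin{itemize}
\item[$(*)$] For every nonzero homogeneous $a\in B$ there is a nonzero homogeneous $a'\in B$, of degree at most $e-c+(\deg a+O(1))/q$, such that $a'z\in B$ for all $z\in K$ with $az^q\in B$.
\end{itemize}
Indeed $\psi(a^{q-1}\mu_0\cdot a)=aw\ne0$. Expanding $a^{q-1}\mu_0$ by \eqref{gens}, we find $\mu\in\MM$ with $a':=\psi(\mu a)\ne0$, and $a'$ has the stated degree. If $z=b_1/b_2$ with $b_1,b_2\in B$, and $az^q\in B$, then $b_2\psi(\mu az^q)=\psi(\mu ab_1^q)=b_1a'$. Thus $a'z=\psi(\mu az^q)\in B$.

The normalization of $B$ is a finite graded module. So some nonzero homogeneous $a$, independent of $q$, multiplies it into $B$. Applying $(*)$ to this $a$ gives (ii).

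\smallskip\noindent
\emph{Step 4: proof of (i).} Choose forms $y_1,\ldots,y_c\in\pp$, independently of $q$, which generate the maximal ideal of the regular local ring $S_\pp$. As $\oK$ is perfect, their Jacobian matrix has rank $c$ over $K$. By Euler's relation and $x_0\notin\pp$, the column of $x_0$ is a combination of the others. For $A\subseteq\{1,\ldots,n\}$ with $|A|=c$, let $\Delta_A\in B$ be the minor with columns $A$. These minors are homogeneous of one degree. Fix $A_0$ with $\Delta_{A_0}\ne0$.

The socle of $S_\pp/(y_1^q,\ldots,y_c^q)$ is generated by $(y_1\cdots y_c)^{q-1}$. Since $W\pp\subseteq\pp^{[q]}$,
$$W\equiv u\,(y_1\cdots y_c)^{q-1}\pmod{(y_1^q,\ldots,y_c^q)}$$
for some $u\in S_\pp$. Here $u$ is a unit. Otherwise $b^qW\in\pp^{[q]}$ for some $b\notin\pp$, which would give $bw\in\pp$.

For each $A$, substitute $x_i+\xi_i$ for $x_i$ when $i\in A$, and reduce modulo $\pp$. This defines a homomorphism
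$$S_\pp\longrightarrow K[\xi_i:i\in A]/(\xi_i^q:i\in A),$$
which kills every $y_l^q$. The top degree of the target is $c(q-1)$, and it is spanned by $\xi:=\prod_{i\in A}\xi_i^{q-1}$. So $(y_1\cdots y_c)^{q-1}$ is mapped to
$$\prod_{l=1}^c\Big(\sum_{i\in A}\partial_iy_l\,\xi_i\Big)^{q-1}=\Delta_A^{q-1}\,\xi.$$
The equality holds because linear substitutions of the $\xi_i$ act on $\xi$ by a polynomial character, hence by a power of the determinant, and scalar matrices show that the power is $q-1$.

Let $W_A$ be the coefficient of $\xi$ in the image of $W$. It is a homogeneous element of $B$ of degree at most $\deg W$, and we have just shown that $W_A=u\Delta_A^{q-1}$ in $K$. Put $a:=W_{A_0}\Delta_{A_0}\ne0$. Then $\deg a\le qe+O(1)$ and
$$a\,(\Delta_A/\Delta_{A_0})^q=W_A\Delta_A\in B\qquad\text{for all }A.$$
By $(*)$, the elements $\tau_A:=a'\Delta_A/\Delta_{A_0}$ lie in $B$. They are homogeneous of a common degree at most $2e$, and $\tau_{A_0}\ne0$.

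As $c<n$, we can choose $A_1\subseteq\{1,\ldots,n\}$ of size $c+1$ containing $A_0$. Lift the $\tau_A$ to forms, and set $\theta:=\sum_{i\in A_1}\pm\tau_{A_1\setminus\{i\}}\partial_i$ with alternating signs. Modulo $\pp$, $\theta(y_l)$ is proportional to a determinant with two equal rows, so $\theta(y_l)\in\pp$. Since the $y_l$ generate $\pp S_\pp$, it follows that $\theta(\pp)\subseteq\pp$. Multiplying $\theta$ by a power of $x_0$ gives (i).

\smallskip\noindent
\emph{Step 5: characteristic zero.} Fix the shape of the tree. Fix also the number and the degrees of the forms which describe the data. These are $F$, the $g_\pp$, generators of $\bb$ and of each $\pp$, and, for each node, finitely many fractions of forms together with equations of integral dependence over $S/\pp$. Read (ii) as saying that $w'$ multiplies these fractions into $S/\pp$. This is the full statement when the fractions generate the normalization as a module.

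The lemma then becomes a first-order sentence in the language of fields. Indeed, membership in a homogeneous ideal is a linear system of bounded size, and $\theta(\pp)\subseteq\pp$ can be tested on generators. For generators of given number and degrees, generating a prime ideal is a first-order property of the coefficients \cite{DS}. The condition on the children of $\pp$ says that their zero sets form an irredundant decomposition of that of $\pp+(g_\pp)$. The sentence holds in all algebraically closed fields of positive characteristic. By the Lefschetz principle, it holds in characteristic zero.
\end{proof}

\subsection{Sums of squares on a curve without real points}
In case (B) the following lemma replaces rule (T). Its proof uses a boundary point of the cone of positive functionals, in the spirit of \cite{BSV}.

\begin{lemma}\label{lemcurve}
Let $C$ be a smooth projective geometrically irreducible real curve of genus $\gamma$, with no real point. Let $M$ be a real line bundle of degree $\ell\ge2\gamma+2$. Then there are real sections $z_j$ of $M$, not all zero, with $\sum_jz_j^2=0$.
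\end{lemma}

\begin{proof}
The real vector space $E:=H^0(C,M)$ has dimension $\ell-\gamma+1$. If the assertion fails, then by separation of convex cones some functional $\Lambda$ on $H^0(C,M^2)$ makes $Q(z):=\Lambda(z^2)$ positive definite on $E$. The real part of the evaluation at a complex point, suitably normalized, gives a form on $E$ of rank at most $2$ which takes a positive value. Subtracting a multiple of it from $\Lambda$, we can make $Q$ positive semidefinite and singular, with $\rank Q\ge\ell-\gamma-1$.

Let $z_0\ne0$ lie in the kernel of $Q$, and let $\Gamma$ be its divisor. As $\Lambda$ vanishes on $z_0E$, it is induced by a functional on $H^0(M^2|_\Gamma)$. So $Q$ is induced by a form, again denoted by $Q$, on the $\ell$-dimensional space $H^0(M|_\Gamma)$. The image $E'$ of $E$ in this space has codimension $\gamma$. All residue fields of the finite algebra $\mathcal O_\Gamma$ are $\oC$, so it contains an element $\iota$ with $\iota^2=-1$, and $Q(\iota z)=-Q(z)$. Hence $Q$ vanishes on $E'\cap\iota E'$, which has codimension at most $\gamma$ in $E'$. Since $Q$ is positive semidefinite on $E'$, its rank there is at most $\gamma$. Thus $\ell\le2\gamma+1$, a contradiction.
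\end{proof}

\subsection{End of the proof}
Take $\oK=\oC$. Let $\bb\subseteq S$ be generated by the homogenizations of the elements of $U$. It is stable under conjugation. By (P), a form of degree at most $t$ lies in $\bb$ if and only if its dehomogenization lies in $U_\oC$. Let $F$ be the homogenization of $p$ in degree $d$, and $H_j$ that of $h_j$ in degree $D$. Then $F\notin\bb$ and $H_j\in\bb$.

We build a cutting tree from the root. At a node $\pp$ of height $c$ and weight $e$, we apply the first of the following instructions that is applicable.
\begin{enumerate}
\item If $x_0\in\pp$ or $c=n$, then $\pp$ is a leaf.
\item If some $H_j\notin\pp$, then $g_\pp:=H_j$.
\item If $\bb_{\le e}\not\subseteq\pp$, then $g_\pp$ is a form of degree $e$ in $\bb\setminus\pp$.
\item In case (C): if $\pp$ has a tangent field of degree $2e$, then $g_\pp$ is one of its coefficients outside $\pp$. In case (B): if there are real forms $f_j$ of degree $3e$ with $f_1\notin\pp$ and $\sum_jf_j^2\in\pp$, then $g_\pp:=f_1$.
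\item Otherwise $\pp$ is a leaf.
\end{enumerate}
At a node of type 3, 4 or 5, the affine part of the zero set of $\pp$ is nonempty and lies in $V_\oC(I)$. Hence $n-\delta\le c<n$, and $e\ge D$. In particular such nodes do not occur in case (A). A node of height $c\le n-\delta$ has weight $d+cD$. Each further step multiplies the weight by at most $3$ in case (C), and by at most $4$ in case (B). So all weights are at most $\kappa$. At nodes of type 3, 4 or 5 we have $3e\le\kappa$ in case (C), and $4e\le\kappa$ in case (B).

Let $\pp$ and $w$ be given by Lemma \ref{lemtree}. Then $\deg w<t$; in case (A) this holds because $e-c=d+c(D-1)\le\kappa-n$. As $wg_\pp\notin\bb$, we have $w\notin\bb$, and $\pp$ is not of type 2 or 3. Also $x_0\notin\pp$, since $x_0w\in\bb$ would imply $w\in\bb$. If $c=n$, then $\pp=(x_1-v_1x_0,\ldots,x_n-v_nx_0)$ for some $v\in\oC^n$. The dehomogenization of $w$ then has all the required properties. It remains to exclude types 4 and 5.

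At such a node $\bb_{\le e}\subseteq\pp$. By (S) we have $w\bar w\notin\bb$, and therefore $\bar w\notin\pp$. Now $\bar w\bar\pp\subseteq\bb_{\le e}\subseteq\pp$ gives $\bar\pp=\pp$, and hence $w\notin\pp$. So (i) and (ii) of Lemma \ref{lemtree} hold.

\smallskip\noindent
\emph{Case (C).} By (i), the node is of type 4. Let $\theta$ be the tangent field which defines $g_\pp$, and let $\theta'$ be the dehomogenization of $w\theta$. Its coefficients have degree at most $3e\le t-e+1$. Let $u\in U_e$, and let $\tilde u$ be its homogenization in degree $e$. Then $\tilde u\in\pp$, so $w\theta(\tilde u)$ is a form of degree less than $4e\le t$ in $\bb_{\le e}$. Dehomogenizing gives $\theta'(u)\in\PC_{t-e}\cdot U_e$. Thus rule (T), with $k=e$, applies to the real and imaginary parts of $\theta'$. It yields $wg_\pp\in\bb$, a contradiction.

\smallskip\noindent
\emph{Case (B).} Here $\pp=\bar\pp$ defines a geometrically irreducible real curve, of degree $N$ say. Its normalization $C$ has no real point, since one real point would give infinitely many points of $V_\oR(I)$. In particular $N$ is even. We first bound the genus $\gamma$ of $C$.

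By (i), the affine part of the curve has a nonzero derivation $\theta$ whose coefficients have degree at most $2e$. A derivation of a Noetherian domain containing $\mathbb Q$ preserves its integral closure \cite{Se}. So $\theta$ is a rational vector field on $C$ which is regular where $x_0\ne0$. At a point where $x_0$ vanishes to order $\nu$, all affine coordinates have poles of order at most $\nu$, with equality for one of them, say $u$. There $\theta(u)$ has a pole of order at most $2e\nu$, and $du$ has a pole of order $\nu+1$. So $\theta$ has a pole of order at most $(2e-1)\nu$. Summing over these points gives $2\gamma-2\le(2e-1)N$.

As $N\ge2$, Lemma \ref{lemcurve} applies to $M=\mathcal O_C(2e+1)$. The sections $z_j$ which it provides belong to the normalization of $S/\pp$. Take $w'$ as in (ii). Replacing it by its real or imaginary part and multiplying by a power of $x_0$, we may assume that $w'$ is real of degree $e-1$. The products $w'z_j$ are represented by real forms of degree $3e$, so the node is of type 4. Let $f_j$ be the forms which define $g_\pp$. Then
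$$w\bar w\sum_jf_j^2\in\bb$$
is a sum of squares of degree at most $8e\le t$. By (S) we get $wg_\pp=wf_1\in\bb$, a contradiction. This completes the proof of Proposition \ref{propkey}. \qed

\section{Links with the moment-matrix method}
\label{sec::links}

The null space of a single positive functional already satisfies (P) and (S), at half the order. For (P) this is the idea behind Berkholz's simulation of polynomial calculus by sums of squares \cite{Be}. We use it to bound the order of the unmodified algorithms.

\begin{theorem}\label{theomom}
Assume that $\delta=1$ and $t\ge16(n-1)D$, or that $\delta=0$ and $t\ge2n(D-1)+4$. Then, for every $L\in\KK_{t,\succeq}$, the matrix $M_{\ttt-1}(L)$ is the moment matrix of a nonnegative measure on $V_\oR(I)$. The rank condition \eqref{rank} holds with $s=s_0$. Consequently \eqref{ZRa}--\eqref{ZRb} hold for $\GG_t$ and $s=s_0$, with $J=\RI$.
\end{theorem}

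\begin{proof}
Put $\tau:=\ttt$, so that $D\le s_0\le\tau-1$. We argue by induction on $\rank M_\tau(L)$. Set
$$U:=\{u\in\PR_\tau\mid L(uf)=0\text{ for all }f\in\PR_{\tau-1}\}.$$
This space contains the $h_j$ and $\Ker M_\tau(L)$. If $u\in U_{\tau-1}$, then $L(u^2)=0$, so $u\in\Ker M_\tau(L)$ and $x_iu\in U$. If $\sum_jf_j^2\in U$, then $L(f_j^2)=0$ and $f_j\in U$. Thus $U$ satisfies (P) and (S) at order $\tau$.

If $1\in U$, then $U=\PR_\tau$ and $M_{\tau-1}(L)=0$. Otherwise apply case (A) or (B) of Proposition \ref{propkey}, at order $\tau$, with $p=1$ and $d=0$. We obtain $v\in\oC^n$ and $w\in\PC_{\tau-1}$ with $L(w\bar w)>0$ and
$$L(fw)=f(v)L(w)\qquad\text{for all }f\in\PC_\tau.$$
The choices $f=\bar w$, $f=x_i\bar w$ and $f=h_j$ show in turn that $L(w)\ne0$, that $v$ is real, and that $v\in V_\oR(I)$. After scaling $w$ and taking its real part, we have $w\in\PR_{\tau-1}$ and $L(fw)=f(v)$ for all $f\in\PR_\tau$. By the Cauchy--Schwarz inequality, $w(v)=L(w^2)>0$ and $f(v)^2\le w(v)L(f^2)$. Hence the functional
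$$L'(f):=L(f)-f(v)/w(v)$$
lies in $\KK_{t,\succeq}$. As $L'(w^2)=0$, its moment matrix has smaller rank. The first assertion follows by induction.

By Lemma \ref{leminterp}, the ranks of $M_{s_0-1}(L)$ and $M_{s_0}(L)$ are both equal to the number of atoms of the measure. This is \eqref{rank}. The last assertion was recalled in Section \ref{sec::prelim}.
\end{proof}

\section{A prolongation-projection algorithm}
\label{sec::algorithm}

Algorithm \ref{alg} constructs a space to which Theorem \ref{theomain} applies. It does not need to know $\delta$. As in \cite{LLR}, we assume that the SDPs and the rank computations are exact.

\begin{algorithm}
\caption{\emph{Prolongation-projection with closure at each order}}
\label{alg}
\begin{algorithmic}[1]
\Require Generators $h_1,\ldots,h_m$ of an ideal $I$ with finite real variety.
\Ensure Generators of $\RI$ and the multiplication matrices in $\PR/\RI$.
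\State Set $t:=D$.
\State Set $U:=\Span(\HH_t)$.
\State Compute a generic element $L^*$ of the cone $\{L\in U^\perp\mid M_\ttt(L)\succeq0\}$.
\State For $k=D,\ldots,t$, compute the space of vector fields which satisfy the hypothesis of (T).
\State Let $U'$ be spanned by $U$, $(U_{t-1})^+$, $\Ker M_\ttt(L^*)$ and the coefficients of these fields. If $U'\ne U$, set $U:=U'$ and go to 3.
\If{$\dim\pi_s(U^\perp)=\dim\pi_{s-1}(U^\perp)$ for some $1\le s\le t/2$}
\State \Return a basis of $U_s$ and the operators $X_1,\ldots,X_n$ on $\PR_t/U$.
\Else
\State Increase $t$ by $1$ and go to 2.
\EndIf
\end{algorithmic}
\end{algorithm}

\begin{corollary}\label{coralg}
Algorithm \ref{alg} returns $\RI$ at an order $t\le4\cdot9^\delta nD$. It solves at most $\binom{n+t}{n}$ SDPs at order $t$. Moreover, it stops no later than the first order at which \eqref{ZRa} holds for $\GG_t$ and some $1\le s\le t/2$.
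\end{corollary}

\begin{proof}
We have $U\subseteq\RI$ throughout. This follows from Lemma \ref{lemsound}, and from the fact that the evaluations at the real roots lie in the cone of Step 3. The dimension of $U$ is positive and grows at every return to Step 3, which bounds the number of SDPs. When $U'=U$, the rules (P) and (T) hold. So does (S), because $\sum_jf_j^2\in U$ implies $L^*(f_j^2)=0$. Now apply Theorem \ref{theomain}. For the last claim, note that the first pass adds $\NN_t$ to $U$. So the closed space contains $\GG_t$, and it inherits \eqref{flat}.
\end{proof}

For fixed $\delta$, the size of the matrices and the number of SDPs are therefore polynomial in $(2D)^n$. The real roots are read off from the common eigenvectors of the $X_i$, as in \cite{LLR}.

\section{Examples}
\label{sec::examples}

The first example shows that no choice of $\GG$ in Theorem \ref{theoLLR} can do essentially better.

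\begin{example}\label{exgrid}
If \eqref{flat} holds for some $\GG\subseteq\RI$, then $\PR=\PR_{s-1}+\RI$, so $\PR_{s-1}$ interpolates on $V_\oR(I)$. On a grid with $N_i$ values in the $i$-th coordinate this forces $s>\sum_i(N_i-1)$.

Take first $h_i=\prod_{j=1}^D(x_i-j)$ for $i=1,\ldots,n$. Then $\delta=0$ and $s\ge n(D-1)+1$. The algorithms of \cite{LLR07,LLR} test only $s\le\ttt$, so they need $t\ge2n(D-1)+2$. For $\delta=0$, Theorem \ref{theomom} is thus optimal up to the additive constant $2$.

For $\delta\ge1$ and $D\ge2$, keep $h_i$ for $i<n-\delta$, and replace the other generators by
$$\sum_{i=n-\delta}^n\ \prod_{j=1}^{\lfloor D/2\rfloor}(x_i-j)^2.$$
The complex variety has dimension $\delta$, and the real variety is again a grid. Hence
$$t\ge s>(n-\delta-1)(D-1)+(\delta+1)(\lfloor D/2\rfloor-1).$$
So the bound of Corollary \ref{coralg} has the right order of magnitude when $\delta$ is fixed, and also when $n$ is fixed.
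\end{example}

The second example shows what rule (T) contributes.

\begin{example}\label{exform}
Let $I=(h)$, where $h$ is a positive definite form of degree $D$ which is not a sum of squares. Then $V_\oR(I)=\{0\}$ and $\delta=n-1$. The Euler field $\theta=\sum_ix_i\partial_i$ satisfies $\theta(h)=Dh$. So (T) adds $x_1,\ldots,x_n$ to $U$, and Algorithm \ref{alg} stops at $t=D$.

Suppose, on the other hand, that $h$ divides no sum of squares of degree at most $t$, unless it divides all the summands. This is the case for $t=D$. Separation of convex cones then gives $\NN_t\subseteq(h)$. So $\GG_t\subseteq(h)$, and \eqref{ZRa} fails for $\GG_t$, because $\PR/(h)$ has infinite dimension. An extension of Theorem \ref{theomom} to all $\delta$, with an order linear in $D$, would therefore show that every positive form divides a nontrivial sum of squares whose degree is linear in $D$.
\end{example}

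\section{Conclusion}

Once the polynomial system is closed under three simple rules, the stopping criterion of \cite{LLR} reduces to a single dimension condition. That condition certifies the real radical, and it holds at an order linear in the degree of the input.

The natural goal is an order $O(nD)$ with an absolute constant, for the unmodified algorithm and for every finite real variety. We have proved this when the complex variety has dimension at most one. In higher dimension our result falls short of it in two ways. It uses rule (T), and Example \ref{exform} shows that removing this rule would yield degree bounds for sums of squares that we cannot prove. It also loses the factor $9^\delta$, which arises because each tangent field may triple the weight in the cutting tree. We know of no example in which this loss occurs.

\end{document}
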